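\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Every Coloring of a Random Digraph Is Synchronizing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the road colorings of a random digraph with $n$ vertices and constant out-degree $k \ge 2$. The Road Coloring Theorem provides one synchronizing coloring of a primitive digraph, and the solution of Cameron's conjecture shows that most colorings of a random digraph are synchronizing. We prove that, with probability tending to $1$, all of them are. This confirms a conjecture of Gusev and Szyku{\l}a. The result holds for random digraphs with independent edges, for uniformly random primitive digraphs, and for uniformly random isomorphism classes of primitive digraphs. The proof shows that a non-synchronizing coloring of a typical digraph would make the heads of many edges predictable from the other edges, which is too unlikely even after a union bound over all colorings.
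\end{abstract}

\section{Introduction}

A \emph{$k$-out digraph} is a finite directed multigraph, with loops allowed, in which every vertex has out-degree $k$. A \emph{coloring} labels the edges leaving each vertex bijectively by $k$ letters, and so turns the digraph into an automaton. The coloring is \emph{synchronizing} if some word sends all vertices to the same vertex. The digraph is \emph{totally synchronizing} if all its colorings are synchronizing.

Two theorems tell us how common synchronizing colorings are. Trahtman \cite{trahtman}, solving the Road Coloring Problem of Adler, Goodwyn and Weiss \cite{agw}, proved that every primitive (strongly connected and aperiodic) $k$-out digraph has one. Berlinkov \cite{berlinkov}, confirming a conjecture of Cameron \cite{cameron}, proved that a random binary automaton is synchronizing with probability $1 - \Theta(1/n)$. Another proof that the probability tends to $1$ is due to Nicaud \cite{nicaud}, and short synchronizing words were found in \cite{cp, martinsson}.

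The first theorem concerns a coloring that we choose, and the second a coloring chosen at random. This paper deals with a coloring chosen by an adversary who sees the whole digraph. On the basis of experiments, Gusev and Szyku{\l}a \cite{gs} conjectured that for every fixed $k \ge 2$ the fraction of primitive $k$-out digraphs that are totally synchronizing tends to $1$.

\paragraph{Results.} We prove this conjecture. Theorem~\ref{th_main} states that, with probability $1 - o(1)$, the digraph of a uniformly random strongly connected automaton is totally synchronizing. Theorem~\ref{th_models} gives the same conclusion for digraphs with independent edges, for labelled primitive digraphs, and for their isomorphism classes. The number $k \ge 2$ is arbitrary but fixed. We do not determine the rate of convergence.

\paragraph{Method.} A non-synchronizing automaton has a \emph{clique}, a tuple of at least two states no two of which can be merged. We delete a linear number of edges and restore them in small batches. Restored edges scatter the cliques found so far, since otherwise their heads could be guessed. It follows that a single clique of size $m$ generates a positive fraction of all $m$-tuples (Proposition~\ref{prop:spread}). For large $m$ this again lets us guess many heads, so cliques have bounded size (Proposition~\ref{prop:large}). The cliques of largest size are then so numerous that the digraph has a nontrivial quotient with a class of linear size, and a random digraph has none.

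\paragraph{Motivation.} The proofs in \cite{trahtman} and \cite{berlinkov} both obtain a \emph{stable pair} of states, in the sense of Culik, Karhum\"aki and Kari \cite{ckk}, from a letter with a unique highest tree or branch. For a random mapping this property fails with probability of order $n^{-1/2}$ \cite{trees}, which is of no use against $(k!)^n$ colorings. Nor can a direct union bound succeed: an automaton has a two-state permutation quotient with probability about $2^{-(k-1)n}$, and $k! \ge 2^{k-1}$. So the bounded obstructions have to be excluded at the level of the digraph, and all others shown to be far less likely than they are.

\paragraph{Earlier work.} Gusev and Pribavkina \cite{gp}, using the weights of Friedman \cite{friedman}, gave a sufficient condition for total synchronization in terms of the principal eigenvector. Totally synchronizing digraphs were studied further by D'Angeli and Rodaro \cite{dr}, who restate the conjecture. From \cite{ckk} we take the stability relation, and from \cite{trahtman} the observation that two largest cliques differing in one state give a stable pair. Lemma~\ref{lem:guess} is a standard compression argument, as in \cite{gt}. Exposing edges in rounds is also standard, and was applied to pairs of states in \cite{martinsson}. The coarsening of partitions in Appendix~\ref{app:typical} is the state amalgamation of symbolic dynamics \cite{lm}.

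\paragraph{Organization.} Section~\ref{sec:prelim} introduces the random model, its typical properties and the compression lemma. Section~\ref{sec:main} chooses the edges to be deleted and reduces the main theorem to two propositions, which are proved in Sections~\ref{sec:spread} and~\ref{sec:large}. Section~\ref{sec:models} treats the other models. Two technical lemmas are proved in Appendices~\ref{app:typical} and~\ref{app:regular}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $k \ge 2$ is fixed, $n$ is large, and logarithms are binary. The state set is $Q = \{1, \dots, n\}$ and the alphabet $\Sigma$ has $k$ letters. An \emph{edge} is a pair $e = (x,c) \in Q \times \Sigma$, and $x$ is its \emph{tail}. An automaton $\A$ assigns to it a \emph{head} $h(e) = xc$. A \emph{recoloring} of $\A$ is obtained by permuting the letters separately at each state. We write $\A - F$ for the partial automaton in which the edges of $F$ are deleted. All walks are directed. The number of edges with head in $S$ is $\deg(S)$.

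\subsection{Cliques and lumpings}

Two states are \emph{mergeable} if some word sends them to the same state. A \emph{clique} is a tuple of pairwise non-mergeable states. Words map cliques to cliques, and an automaton is synchronizing if and only if it has no clique of size $2$.

For a partition $\Pp$ of $Q$, let $\Phi(\Pp)$ be the partition in which two states are equivalent if their $k$ heads give the same multiset of $\Pp$-classes. We call $\Pp$ a \emph{lumping} if $\Phi(\Pp)$ is equal to or coarser than $\Pp$. This depends only on the digraph.

\begin{lemma}\label{lem:stable}
Suppose that the largest cliques of $\A$ have size $r \ge 2$ and that there are at least $\delta n^r$ of them. Then $\A$ has a lumping with more than one class and with a class of at least $\delta n$ states.
\end{lemma}

\begin{proof}
Call $x, y$ \emph{stable} if $xv, yv$ are mergeable for every word $v$. Stability is an equivalence relation preserved by the letters, so its classes form a lumping. There is more than one class because $r \ge 2$. Some clique of size $r-1$ can be completed to a clique of size $r$ by at least $\delta n$ states. Any two such states $x, y$ are stable: if $xv, yv$ were not mergeable, we would have a clique of size $r+1$.
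\end{proof}

\subsection{The random model}

An automaton is \emph{surjective} if every state is the head of an edge. There are at least $n!\, n^{(k-1)n} \ge e^{-n} n^{kn}$ surjective automata. We use two known facts; see also \cite{cd}.

\begin{theorem}[Korshunov \cite{korshunov}; Grusho \cite{grusho}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item The fraction of surjective automata that are strongly connected is bounded below by a positive constant.
\item There is $c > 0$ such that, with probability $1 - o(1)$, a uniformly random automaton has a unique closed strongly connected component, and this component has at least $cn$ states.
\end{enumerate}
\end{theorem}

By the first part, it suffices to work with a uniformly random surjective automaton.

\begin{lemma}[Typical digraphs]\label{lem:typical}
There are positive constants $C, c_1, c_2$, depending only on $k$, such that for all fixed $\eps > 0$ and $j \ge 1$ a random surjective automaton has the following properties with probability $1 - o(1)$.
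\begin{itemize}
\item[(T1)] Every nonempty $S \subseteq Q$ has $\deg(S) \le C |S| \log(2n/|S|)$.
\item[(T2)] Every nonempty $S \subseteq Q$ spans at most $|S| + C|S|/\log(2n/|S|)$ edges.
\item[(T3)] For any sets $S, S'$ of at least $\eps n$ states there is a walk from $S$ to $S'$ whose length is at most a constant $R(\eps)$.
\item[(T4)] At least $c_1 n$ states have in-degree $1$, and at most $\eps n$ states lie on directed cycles of length at most $j$.
\item[(T5)] There are a set $H$ and an integer $d \ge 1$ with $|H| k^d \le \eps n$ such that at least $c_2 n$ states start a walk of length $d$ ending in $H$, and at most $c_1 n/(2k)$ states start a walk of length at most $d$ ending in $H$.
\item[(T6)] If the automaton is strongly connected, then every lumping with a class of at least $\eps n$ states has only one class.
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{app:typical}. We shall need only finitely many values of $\eps$ and $j$, and we call an automaton with these properties \emph{typical}. Recolorings of a typical automaton are typical. We record two consequences.
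\begin{itemize}
\item[(C1)] For all $j$ and $\delta > 0$ there is $\eps > 0$ such that, if $|S| \le \eps n$, then at most $\delta n$ states start a walk of length at most $j$ ending in $S$. This follows by iterating (T1).
\item[(C2)] A subgraph with $o(\log n)$ vertices has no more edges than vertices, by (T2). Hence there are at most two walks of any given length $o(\log n)$ between two given states.
\end{itemize}
For the last assertion, note that the union of three such walks would be connected with at most one cycle. If that cycle is directed, a walk is determined by its ends and its length. Otherwise the walks are simple paths, and there are at most two of them.

\subsection{Guessing heads}

Fix a linear order on the edges. A \emph{rule} is a function that takes a binary string (the \emph{advice}), a partial automaton and an edge, and returns a subset of $Q$. Put $A_0 = k + \log k! + 4$.

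\begin{definition}
Given a rule and a constant $A$, the automaton $\A$ is \emph{guessable} if there are advice of at most $An$ bits, a set $F$ of edges and an integer $T \le n$ with $|F| \log T \ge (A + A_0) n$ such that the following holds. For every $e \in F$, the rule applied to the advice, to $\A - \{f \in F : f \ge e\}$ and to $e$ returns a set of at most $n/T$ states containing $h(e)$.
\end{definition}

\begin{lemma}\label{lem:guess}
For every rule and every $A$, with probability $1 - o(1)$ no recoloring of a random surjective automaton is guessable.
\end{lemma}

\begin{proof}
A guessable automaton is specified by the advice, $F$, $T$, the heads of the edges outside $F$, and then, in order, the position of each remaining head in the returned set. So there are at most $2^{An+1} \cdot 2^{kn} \cdot n \cdot n^{kn} 2^{-(A+A_0)n}$ of them. Multiplying by $(k!)^n$ and dividing by $e^{-n} n^{kn}$ gives $2n (e/16)^n$.
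\end{proof}

We call an automaton \emph{generic} if it is typical and is not guessable by the finitely many rules described in Sections~\ref{sec:spread} and~\ref{sec:large}.

\section{Total Synchronization}
\label{sec:main}

\begin{theorem}\label{th_main}
Let $k \ge 2$ be fixed. With probability $1 - o(1)$, every recoloring of a uniformly random strongly connected automaton with $n$ states and $k$ letters is synchronizing.
\end{theorem}

From here to the end of Section~\ref{sec:large}, $\A$ is a generic automaton.

\subsection{Hidden edges}

For distinct letters $a, b$ and $t \ge 1$, let $W_t$ be the random word obtained by choosing $j$ uniformly from $\{t, \dots, 2t-1\}$ and concatenating $j$ independent uniform \emph{blocks} from $\{aa, ba\}$. We shall delete only edges $(x,b)$ for which $x$ has no incoming $a$-edge. The word $aW_t$ never uses such an edge, whatever the starting state. It can therefore move a whole clique in the partial automaton.

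\begin{lemma}[Regularity]\label{lem:regular}
There is a non-decreasing function $\varrho$, depending only on $k$, with $\varrho(\delta) \to 0$ as $\delta \to 0$, such that the following holds. If $x$ is a random state independent of $W_t$, with $\Prob(x = z) \le t/n$ for all $z$, then
\[
\Prob(xW_t \in S) \le \varrho(|S|/n) \qquad (S \subseteq Q).
\]
\end{lemma}

The proof uses only (T1) and (T2), and is given in Appendix~\ref{app:regular}.

\begin{lemma}[Separation]\label{lem:separate}
For all $R$ and $\eps > 0$ there is $N$ such that, for all $t \ge N$ and all non-mergeable $x, y$, with probability at least $1 - \eps$ no state is reachable from both $xW_t$ and $yW_t$ by walks of length at most $R$.
\end{lemma}

\begin{proof}
By conditioning on all but the last $N$ blocks, we may replace $W_t$ by a word $w$ of exactly $N$ random blocks. Let $\Gamma$ be the union of all walks of length at most $2N+R$ from $x$ and $y$. Let $V_0$ consist of $x$, $y$ and the vertices of in-degree at least $2$ in $\Gamma$. By (C2), $|V_0| \le 4$.

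Suppose that $xwv = ywv'$ with $|v|, |v'| \le R$. Trace the two walks back from their common end as long as they use the same edge. We stop at a vertex of $V_0$, which the walks visit at times $p$ and $p'$ with $|p - p'| \le R$.

If $p \ge N$, then by (C2) the time $p$ and the vertex determine the first $\lfloor N/2 \rfloor$ blocks up to two choices. This case has probability at most $8(N+R+1) 2^{-\lfloor N/2 \rfloor}$. If $p < N$, then $p \ne p'$ because $x, y$ are not mergeable. So the last $N - R$ letters of $w$ have a period of at most $R$. Both probabilities tend to $0$ as $N \to \infty$.
\end{proof}

\begin{lemma}[Hidden set]\label{lem:hidden}
There is $\eta_0 > 0$, depending only on $k$, such that for every fixed $\alpha > 0$ there are letters $a \ne b$ and a set $E$ of $\lceil \eta_0 n \rceil$ edges with the following properties.
\begin{enumerate}
\item Every edge of $E$ has the form $(x,b)$, where $x$ has no incoming $a$-edge.
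\item Every set of at least $\alpha n$ states contains two distinct states that are mergeable in $\A - E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T4) there is a letter $b$ such that at least $c_1 n/k$ states have a single incoming edge, labelled $b$. Let $a$ be another letter. Take $H$ and $d$ from (T5), with $\eps$ to be chosen, and let $Y$ be the set of states starting a walk of length $d$ to $H$. For $\eta_0 < c_1/(2k)$ we can choose $E$ as in (1) so that no walk of length at most $d$ ending in $H$ uses $E$.

Let $S$ consist of the states from which $Y$ cannot be reached within $R$ steps and those from which a tail of $E$ can be reached within $R$ steps. By (T3) and (C1) we can choose $R$, and then $\eta_0$, depending only on $k$, so that $\varrho(|S|/n) \le 1/2$.

Let $|Z| \ge \alpha n$. We may assume that $a$ is injective on $Z$. For uniform $z \in Z$ and $t = \lceil 1/\alpha \rceil$, Lemma~\ref{lem:regular} gives $zaW_t \notin S$ with probability at least $1/2$. Append to $aW_t$ a uniform word of length $j + d$, where $j$ is uniform in $\{0, \dots, R\}$. The expected number of states of $Z$ that the resulting word sends into $H$ in $\A - E$ is at least
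\[
\frac{\alpha n}{2(R+1) k^{R+d}} .
\]
For small $\eps$ this exceeds $|H|$. So some word merges two states of $Z$ in $\A - E$.
\end{proof}

\subsection{Spread families of cliques}

Fix $a, b, E$ as in Lemma~\ref{lem:hidden}, and suppose that $\A$ has a clique $\bx^0$ of size $m \ge 2$. For $F \subseteq E$, let $\Rr(F)$ be the set of tuples $\bx^0 v$, where $v$ ends with $a$ and all $m$ walks are defined in $\A - F$. These tuples are cliques. Choose $D_1 \ge 1$ with $\varrho(1/D_1) \le 1/(4m)$, and put $D = 2D_1$.

\begin{definition}
A probability distribution $\nu$ on $Q^m$ is \emph{$s$-spread} if for every nonempty $J \subseteq \{1, \dots, m\}$ and every $\bz \in Q^J$
\[
\nu(\bx_J = \bz) \le \frac{D}{n}\, s^{1 - |J|} .
\]
\end{definition}

\begin{proposition}\label{prop:spread}
There is $T_0$, depending only on $k$ and $m$, such that for some $F \subseteq E$ with $|F| \ge |E|/2$ and some power of two $s \ge n/T_0$ there is an $s$-spread distribution on $\Rr(F)$.
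\end{proposition}

\begin{proposition}\label{prop:large}
There is $m_0$, depending only on $k$, such that $\A$ has no clique of size $m_0$.
\end{proposition}

For each set of tuples that carries an $s$-spread distribution we fix one such distribution once and for all, and call it \emph{canonical}. A rule can compute the canonical distribution on $\Rr(F)$ from $\A - F$ and $O(\log n)$ bits describing $a$, $b$, $\bx^0$ and $s$.

\subsection{Proof of Theorem~\ref{th_main}}

By Theorem~\ref{thm:known} and Lemmas~\ref{lem:typical} and~\ref{lem:guess}, with probability $1 - o(1)$ all recolorings of a random strongly connected automaton are generic. Suppose that one of them is not synchronizing, and let $r \ge 2$ be the size of its largest cliques. By Proposition~\ref{prop:large}, $r < m_0$. By Proposition~\ref{prop:spread} with $m = r$, there are at least $n s^{r-1}/D \ge \delta n^r$ cliques of size $r$, where $\delta > 0$ depends only on $k$. Lemma~\ref{lem:stable} now contradicts (T6). \qed

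\section{Spreading of Cliques}
\label{sec:spread}

In this section we prove Proposition~\ref{prop:spread}. Constants may depend on $k$ and $m$, but not on $\alpha$ or $E$. We use Lemma~\ref{lem:regular} in the following form. Under its hypothesis, at most $n/D_1$ states have probability greater than $D_1/n$ under the law of $xW_t$. We call these states \emph{heavy}. Their total probability is at most $1/(4m)$.

In particular, the law of $\bx^0 a W_n$, conditioned on no coordinate being heavy, is a $1$-spread distribution on $\Rr(E)$. We improve it in rounds.

\begin{lemma}[One round]\label{lem:round}
There are constants $\gamma \in (0,1)$ and $\lambda_0$ such that the following holds. Suppose that $F \subseteq E$, $|F| \ge |E|/2$, and $\Rr(F)$ carries an $s$-spread distribution, where $s$ is a power of two and $\lambda = \log(n/s) \ge \lambda_0$. Put
\[
\ell = \lceil \lambda^{1 - \gamma/2} \rceil, \qquad s' = s \cdot 2^{\lfloor \ell/(2m) \rfloor} .
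\]
Then there is $F' \subseteq F$ with $|F \setminus F'| \le 2(m+1) \lambda^{-\gamma} n$ such that $\Rr(F')$ carries an $s'$-spread distribution.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Start from $F = E$ and $s = 1$, and apply Lemma~\ref{lem:round} as long as $\lambda \ge \lambda_0$. There are $O(2^{j\gamma/2})$ rounds with $2^j \le \lambda < 2^{j+1}$, and each restores $O(2^{-j\gamma} n)$ edges. In total we restore $O(\lambda_0^{-\gamma/2} n)$ edges. This is less than $|E|/2$ if $\lambda_0$ is large. We may take $T_0 = 2^{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\nu$ be the canonical $s$-spread distribution on $\Rr(F)$. We take $\lambda_0$ large whenever necessary.

\paragraph{Step 1: steering to hidden edges.} We find constants $R^*, \Delta$ and $c > 0$, a word $u$ of length at most $R^*$ ending with $a$, times $t_1, \dots, t_m$, and a set $G$ of tuples with $\nu(G) \ge c$, such that for every $\bx \in G$:
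\begin{itemize}
\item the walk from $x_i$ along $u$ crosses an edge of $F$ at step $t_i$;
\item no edge of $F$ is crossed twice by the $m$ walks together;
\item all states on these walks have in-degree at most $\Delta$.
\end{itemize}

Choose $\delta$ with $\varrho(\delta) \le 1/(8m)$, and put $L_0 = 0$. For $i = 1, \dots, m$, let $S_i$ be the set of states that start a walk of length at most $L_{i-1}$ to a state from which no tail of $F$ is reachable within $R_i$ steps. By (T3) and (C1) we can choose the constant $R_i$ so that $|S_i| \le \delta n$. Then put $L_i = L_{i-1} + R_i + 1$. If $y_i \notin S_i$ for all $i$, we can steer the coordinates of $\by$ one after another. This gives a word $u'$ of length at most $L_m$ along which every $y_i$ crosses an edge of $F$.

Next choose a constant $t \ge D$ for which Lemma~\ref{lem:separate} applies with $R = L_m + 1$ and $\eps = 1/(8m^2)$. Put $R^* = 4t + L_m + 1$. Let $\bx$ have law $\nu$ and let $\by = \bx W_t$. Each of the following events has probability at most $1/8$:
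\begin{itemize}
\item some $y_i$ lies in $S_i$ (by Lemma~\ref{lem:regular});
\item some state is reachable from two coordinates of $\by$ within $L_m + 1$ steps;
\item some $x_i$ starts a walk of length at most $R^*$ to a state that has in-degree greater than $\Delta$ or lies on a directed cycle of length at most $R^*$ (by (T4) and (C1), for large $\Delta$).
\end{itemize}
Outside these events the word $W_t u' a$ has the three required properties, since $W_t$ crosses no edge of $E$. There are boundedly many possibilities for this word and for the times, so one of them serves a set $G$ of constant measure.

\paragraph{Step 2: choosing the batches.} Put $\gamma = 1/(10mR^*)$. Independently give each edge of $F$ each of the labels $0, 1, \dots, m$ with probability $\lambda^{-\gamma}$, and otherwise no label. A tuple in $G$ \emph{survives} if, for each $i$, the edge crossed by $x_i$ at step $t_i$ has label $i$, and all other edges of $F$ on its walks have label $0$. These edges are distinct, so survival has probability at least $\lambda^{-1/10}$.

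By Chebyshev's inequality, more than $2(m+1)\lambda^{-\gamma} n$ edges are labelled with probability $O(\lambda^{\gamma}/n)$. Hence we can fix a labelling with at most this many labelled edges for which the surviving tuples have measure at least $\lambda^{-1/5}$. Let $F'$ be the set of unlabelled edges of $F$. Let $\B$ be $\A - F$ with the edges of label $0$ restored.

Let $w = W_\ell$ be independent of $\bx$. Let $\mu_0$ be the law of the pair $(\bx, w)$ restricted, without normalization, to the tuples that satisfy the following for each $i$:
\begin{itemize}
\item the first $t_i - 1$ steps of the walk from $x_i$ along $u$ are defined in $\B$, and the next edge $e_i$ has label $i$;
\item in $\B$, this prefix of $u$ leads at most $\Delta^{R^*}$ states to the tail of $e_i$.
\end{itemize}
All surviving tuples qualify. The measure $\mu_0$ can be computed without knowing any head of an edge of $F$ with a nonzero label or no label. Any prescribed value of $(e_j)_{j \in J}$ has $\mu_0$-measure at most
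\begin{equation}\label{eq:beta}
\beta_J = \Delta^{mR^*}\, \frac{D}{n}\, s^{1-|J|} .
\end{equation}

\paragraph{Step 3: restoring the batches.} Put
\[
\beta'_J = 2^{1-\ell} \beta_J \quad (|J| \ge 2), \qquad \beta'_J = 2^{\lambda/2} \beta_J \quad (|J| = 1).
\]
Let $\zeta^{(i)}$ be the vector whose $j$-th entry is $x_j uw$ for $j \le i$ and $e_j$ for $j > i$. We construct restrictions $\mu_0 \ge \mu_1 \ge \dots \ge \mu_m$ such that
\begin{equation}\label{eq:inv}
\mu_i\bigl(\zeta^{(i)}_J = \bz\bigr) \le 2^i \beta'_J \qquad \text{whenever $J$ meets $\{1, \dots, i\}$.}
\end{equation}
For the other sets $J$ we keep the bound \eqref{eq:beta}.

To obtain $\mu_i$, go through the edges $e$ of label $i$ in increasing order. The \emph{slice} of $e$ is the part of $\mu_{i-1}$ with $e_i = e$. Discard it if the walk from $h(e)$ along the rest of $u$ is undefined in $\B$. Otherwise the walk continues in $\B$ along every $w$, and $\zeta^{(i)}$ is defined on the slice. A pair in the slice is \emph{overloading} if, for some $J \ni i$, the pairs kept from earlier slices already give measure greater than $2^{i-1} \beta'_J$ to its value of $\zeta^{(i)}_J$. We keep the pairs that are not overloading.

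A single slice gives measure at most $2^{i-1} \beta'_J$ to any value of $\zeta^{(i)}_J$ with $J \ni i$. If $J$ meets $\{1, \dots, i-1\}$, this follows from \eqref{eq:inv} for $i-1$. Otherwise it follows from \eqref{eq:beta}, because $w$ is independent of $\bx$ and, by (C2), leads from one given state to another with probability at most $2^{1-\ell}$. This proves \eqref{eq:inv} for $J \ni i$. For $J \not\ni i$ it is inherited.

We claim that little measure is lost through overloading. Fix a slice and a pair in it. For $J \ni i$ with $|J| \ge 2$, its value of $\zeta^{(i-1)}_{J \setminus \{i\}}$ has $\mu_{i-1}$-measure at most $2^m 2^{\lambda/2} \beta_{J \setminus \{i\}}$. So $O(2^{\ell + \lambda/2} s)$ values of the endpoint $x_i uw$ would make the pair overloading through $J$. For $J = \{i\}$ the number of such values is at most $1/\beta'_J$. Since $s = 2^{-\lambda} n$, there are at most $2^{-\lambda/3} n$ such endpoints in all. By (T1), each step back along the word multiplies this bound by at most $C\lambda$. There are at most $R^* + 4\ell$ steps, and $\ell \log \lambda = o(\lambda)$. So at most $2^{-\lambda/4} n$ values of $h(e)$ would make the pair overloading.

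Call a state \emph{bad for $e$} if, as the head of $e$, it would make more than a fraction $1/\lambda$ of the slice overloading. By Markov's inequality at most $2^{-\lambda/5} n$ states are bad for $e$. This set is determined by $\B$, the heads of the edges with labels $1, \dots, i-1$, the heads of the earlier edges with label $i$, and $O(n)$ bits of advice. The advice describes $F$, the labels, $a$, $b$, $\bx^0$, $s$, $u$, the times and $i$. So the set is the output of a rule.

As $\A$ is not guessable, only $O(n/\lambda)$ edges have a true head that is bad for them. Each slice has measure $O(1/n)$ by \eqref{eq:beta}. Hence the measure lost through overloading, over all $m$ stages, is $O(1/\lambda)$.

\paragraph{Step 4: the new distribution.} Let $M \ge \lambda^{-1/5}$ be the measure of the surviving tuples. Their walks after the steps $t_i$ are defined in $\B$, so their pairs are lost only through overloading. Conditioned on survival, $x_i u$ takes each value with probability at most $D \Delta^{R^*}/(Mn) \le \ell/n$. By Lemma~\ref{lem:regular}, with conditional probability at least $3/4$ no coordinate of $\bx uw$ is heavy for its conditional law.

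Restrict $\mu_m$ to the surviving tuples with no heavy coordinate in $\bx uw$. The remaining measure is at least $3M/4 - O(1/\lambda) \ge M/2$. Normalize it, and let $\nu'$ be the law of $\bx uw$. This is a distribution on $\Rr(F')$. Its one-dimensional marginals are at most $2D_1/n = D/n$. For $|J| \ge 2$, \eqref{eq:inv} gives
\[
\nu'(\bx_J = \bz) \le 2 \lambda^{1/5} \cdot 2^{m+1-\ell} \Delta^{mR^*}\, \frac{D}{n}\, s^{1-|J|} \le \frac{D}{n}\, (s')^{1-|J|},
\]
because $(s'/s)^{|J|-1} \le 2^{\ell/2}$. So $\nu'$ is $s'$-spread.
\end{proof}

\section{Large Cliques}
\label{sec:large}

In this section we prove Proposition~\ref{prop:large}. A constant is \emph{absolute} if it depends only on $k$. Suppose that $\A$ has a clique of size $m$, where $m$ is large in terms of the absolute constants below. We apply Lemma~\ref{lem:hidden} with a value of $\alpha$ to be chosen in terms of $k$ and $m$. This is legitimate because neither $\eta_0$ nor $T_0$ depends on $\alpha$.

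Take $F$ and $s$ from Proposition~\ref{prop:spread}, and let $\bx$ have the canonical distribution. Put $t = \lceil D \rceil$ and $\by = \bx W_t$. Two states are \emph{neighbors} if they are mergeable in $\A - E$.

\paragraph{Step 1: active coordinates.} By Lemma~\ref{lem:regular} and (T3), there is an absolute constant $R$ such that each $y_i$ can reach a tail of $F$ within $R$ steps with probability at least $1/2$. A shortest such walk uses no edge of $F$. Given a word $u$, call $i$ \emph{active} if $y_i u$ is defined in $\A - F$ and $e_i = (y_i u, b)$ belongs to $F$. With $\theta = k^{-R-1}/2$, we can fix $u$ of length at most $R$ for which the expected number of active indices is at least $\theta m$.

Call two edges \emph{partners} if, with positive probability, they are $e_i$ and $e_j$ for distinct active $i, j$. The heads of partners are two coordinates of the clique $\by ub$, so they are not neighbors.

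By (C1), for a large constant $\Delta$, with probability at least $1 - \theta/8$ no $x_i$ starts a walk of length at most $4t + R$ to a state of in-degree greater than $\Delta$. Since $\bx$ is $s$-spread, for all $i \ne j$ and all $e, e'$ the probability that this holds and $(e_i, e_j) = (e, e')$ is at most $T_1/n^2$. Here $T_1 = \Delta^{2(4t+R)} D T_0$. Put
\[
K = \lceil 8 m^2 T_1/\theta \rceil, \qquad \alpha = \frac{1}{m^2 (K+1)} .
\]

\paragraph{Step 2: restoring half of the edges.} Let $F_1$ be a uniformly random subset of $F$. For $e \in F$, let $Z_e$ be the set of states that are not neighbors of $h(e')$ for any partner $e' \in F_1$ of $e$. Then $h(e) \in Z_e$. Let $Z_e^+$ be the set of states with at most $K$ neighbors in $Z_e$. A greedy choice finds pairwise non-neighboring states making up a fraction $1/(K+1)$ of $Z_e \cap Z_e^+$. By Lemma~\ref{lem:hidden}(2),
\begin{equation}\label{eq:small}
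|Z_e \cap Z_e^+| \le (K+1) \alpha n = n/m^2 .
\end{equation}

Fix $e$, and let $d_z$ be the number of partners of $e$ whose head is a neighbor of $z$. Then $\Prob(z \in Z_e) = 2^{-d_z}$. So the expected number of pairs $(e', z)$, where $e'$ is a partner of $e$ and $z \in Z_e$ is a neighbor of $h(e')$, equals $\sum_z d_z 2^{-d_z} \le n$. Since $|F| \le n$, the expected number of ordered pairs of partners $(e, e')$ with $h(e') \notin Z_e^+$ is at most $n^2/K$.

Call $\by$ \emph{clean} if $h(e_i) \in Z_{e_j}^+$ for all distinct active $i, j$. By Step~1, it fails to be clean with probability at most $\theta/8 + m^2 T_1/K \le \theta/4$. Let $I$ be the set of active $i$ with $e_i \notin F_1$. Then $\Ex |I| \ge \theta m/2$, so we can fix $F_1$ such that
\begin{equation}\label{eq:I}
\Ex\bigl[\, |I|\, ;\ \by \text{ is clean} \bigr] \ge \theta m/4 .
\end{equation}

\paragraph{Step 3: guessing.} For $i \in I$ put
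\[
C_i = Z_{e_i} \cap \bigcap_{j \in I \setminus \{i\}} Z_{e_j}^+ .
\]
If $\by$ is clean, then $h(e_i) \in C_i$. By \eqref{eq:small}, any two of these sets share at most $n/m^2$ states, so $\sum_i |C_i| \le 2n$. Hence at most $2\sqrt{m} \le \theta m/8$ of them have more than $n/\sqrt{m}$ states. Choose $i$ uniformly from $\{1, \dots, m\}$. By \eqref{eq:I},
\begin{equation}\label{eq:hit}
\Prob\bigl( i \in I,\ |C_i| \le n/\sqrt{m},\ h(e_i) \in C_i \bigr) \ge \theta/8 .
\end{equation}

For $e \in F \setminus F_1$, let $S_e$ be the set of states $z$ with
\[
\Prob\bigl( |C_i| \le n/\sqrt{m},\ z \in C_i \bigm| i \in I,\ e_i = e \bigr) \ge \theta/16 ,
\]
and let $S_e$ be empty if the condition has probability $0$. Then $|S_e| \le 16n/(\theta \sqrt{m})$. The set $S_e$ is determined by $\A - (F \setminus F_1)$ and at most $4n$ bits of advice, which describe $E$, $F$, $F_1$, $a$, $b$, $\bx^0$, $s$ and $u$. So it is the output of a rule with $A = 4$.

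Let $F_2$ be the set of $e \in F \setminus F_1$ with $h(e) \in S_e$. By \eqref{eq:hit}, $y_i u$ is a tail of $F_2$ with probability at least $\theta/16$. By Lemma~\ref{lem:regular} and (C1), it follows that $|F_2| \ge \delta n$ for an absolute constant $\delta > 0$. If $m$ is so large that
\[
\delta \log \lfloor \theta \sqrt{m}/16 \rfloor \ge 4 + A_0 ,
\]
then $\A$ is guessable. This contradiction proves Proposition~\ref{prop:large}. \qed

\section{Other Models of Random Digraphs}
\label{sec:models}

\begin{theorem}\label{th_models}
Let $k \ge 2$ be fixed. A $k$-out digraph on $n$ vertices is totally synchronizing with probability $1 - o(1)$ in each of the following models:
\begin{enumerate}
\item the heads of the $kn$ edges are independent and uniform;
\item the digraph is uniform among the labelled primitive $k$-out digraphs;
\item the digraph is uniform among the isomorphism classes of primitive $k$-out digraphs.
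\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given that a set of states is the unique closed strongly connected component, the automaton on this set is uniform among the strongly connected ones. A coloring that is synchronizing on this component is synchronizing, because every state can be led into it. So the claim follows from Theorems~\ref{thm:known} and~\ref{th_main}.

(2), (3) A strongly connected totally synchronizing digraph is primitive, so we may replace ``primitive'' by ``strongly connected''. Let $\omega$ be the product of the factorials of the edge multiplicities, and let $\mathrm{Aut}$ be the group of vertex automorphisms. A labelled digraph underlies $(k!)^n/\omega$ automata, and its isomorphism class has $n!/|\mathrm{Aut}|$ members. So the two models have densities proportional to $\omega \ge 1$ and $\omega |\mathrm{Aut}| \ge 1$ with respect to the model of Theorem~\ref{th_main}. It suffices to show that $\omega |\mathrm{Aut}|$ is uniformly integrable for a random surjective automaton.

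Let $N$ be the number of states having two edges with the same head, so that $\omega \le (k!)^N$. Let $\sigma$ be a permutation that moves $j$ states in $c$ nontrivial cycles. If $\sigma$ is an automorphism, the heads at one state of each cycle determine the heads at the others up to order. By the estimate \eqref{eq:heads} of Appendix~\ref{app:typical}, the probability that $\sigma \in \mathrm{Aut}$ and $i$ given fixed states are counted by $N$ is at most $O(1)^{i+j} n^{-k(j-c)-i}$. Summing over sets of fixed states gives, for every fixed $\xi \ge 1$,
\[
\Ex\bigl[ \xi^N ;\ \sigma \in \mathrm{Aut} \bigr] \le C_\xi^{\,j+1}\, n^{-k(j-c)} .
\]
Taking $\sigma$ to be the identity shows that $\omega$ is uniformly integrable.

There are at most $(2n)^j/c!$ permutations with given $j$ and $c$, and $j \ge 2c$. Hence the automorphisms that move more than $J$ states contribute to $\Ex[\omega |\mathrm{Aut}|]$ at most the sum of $O(1)^{j+1} n^{-(j-2c)}/c!$ over $j > J$ and $c \le j/2$. This tends to $0$ as $J \to \infty$, uniformly in large $n$. Finally, a random element of a permutation group moves each point of its support with probability at least $1/2$. So either $|\mathrm{Aut}| \le (4J)!$, or at least a third of the automorphisms move more than $J$ states. Uniform integrability follows.
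\end{proof}

\section{Conclusion}

For every fixed $k \ge 2$, almost all $k$-out digraphs are totally synchronizing. Thus the synchronization of a random automaton is a property of its digraph: no relabelling of the edges destroys it. The properties (T1)--(T6) do not mention the coloring, and randomness enters the rest of the proof only through Lemma~\ref{lem:guess}.

Several questions remain. We expect the failure probability in Theorem~\ref{th_main} to be exponentially small. Our proof does not give this, because (T2) fails with polynomially small probability. It would also be interesting to know the largest reset threshold over all colorings of a random digraph, and what happens when $k$ grows with $n$. Finally, the other conjecture of \cite{gs}, on the fraction of synchronizing colorings of an arbitrary primitive digraph, is not addressed by our method.

\appendix

\section{Proof of Lemma~\ref{lem:typical}}
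\label{app:typical}

\paragraph{Preliminaries.} Let $X$ be a Poisson variable conditioned to be positive, with the parameter chosen so that $\Ex X = k$. Let $g$ be its generating function. The in-degrees of a random surjective automaton are independent copies $X_z$ of $X$ conditioned on having sum $kn$, an event of probability $\Theta(n^{-1/2})$. Given the in-degrees, the heads form a uniformly random arrangement. This is a configuration model, and we use two standard facts about it.
\begin{itemize}
\item[(F1)] A sum, over a fixed set of states, of the in-degrees or of a bounded function of them deviates from its mean in the independent model by $\eps n$ with probability $e^{-\Omega(n)}$. Given the in-degrees, a statistic that changes by $O(1)$ when two heads are swapped deviates from its conditional mean by $\eps n$ with probability $e^{-\Omega(n)}$ (Azuma's inequality, as in \cite{wormald}).
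\item[(F2)] The out-neighborhood of fixed depth of a random state converges to the complete $k$-ary tree with independent in-degrees. These have the law of $X$ at the root and the size-biased law elsewhere. The empirical frequencies of neighborhoods converge in probability (see \cite{hofstad}).
\end{itemize}

We also need that, for any $j$ distinct edges and any prescribed heads,
\begin{equation}\label{eq:heads}
\Prob(\text{these edges have the prescribed heads}) \le (C_0/n)^j
\end{equation}
for a constant $C_0$. Given the in-degrees, the probability is $\prod_z (X_z)_{j_z}/(kn)_j$, where $j_z$ edges are prescribed to enter $z$ and $(\cdot)_j$ is a falling factorial. We have $(kn)_j \ge (kn/e)^j$ and $\Ex (X)_i \le O(1)^i$. If $j \le n/2$, the local limit theorem shows that conditioning on the sum raises the joint probabilities of the in-degrees involved by at most a constant factor. Otherwise the factor $O(\sqrt{n})$ is absorbed in $C_0^j$.

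\paragraph{Properties (T1) and (T2).} For $|S| = v$, exponential moments give $\Prob(\deg(S) \ge x) \le O(\sqrt{n})\, O(1)^v 2^{-x}$. A union bound over the at most $(en/v)^v$ sets proves (T1) for large $C$.

Property (T2) is trivial for $v > n/4$ if $C$ is large. For $v \le n/4$, by \eqref{eq:heads} the expected number of $v$-sets spanning at least $v + i$ edges is at most $O(1)^v (v/n)^i$. Take the least integer $i > Cv/\log(2n/v)$. Then $(v/n)^i \le (v/n)^{1/2} 2^{-Cv/4}$, and the sum over $v$ is $o(1)$ for large $C$.

\paragraph{Property (T3).} Let $N^+(S)$ be the set of heads of the edges leaving $S$. We first show that for every $\delta > 0$ there is $\eps' > 0$ such that, with probability $1 - o(1)$,
\begin{equation}\label{eq:open}
|S \,\triangle\, N^+(S)| > \eps' n \qquad \text{whenever } \delta n \le |S| \le (1-\delta) n .
\end{equation}
Fix $S$ with $|S| = xn$. By (F1), $|N^+(S)|/n$ is exponentially concentrated around $1 - g(1-x)$. This function is strictly concave and equals $x$ at $0$ and $1$. So $|N^+(S)| \le |S| + \eps' n$ has probability at most $e^{-cn}$, where $c = c(\delta) > 0$ does not depend on the small constant $\eps'$.

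Given its size $v$, the set $N^+(S)$ is uniform, because the model is invariant under permuting the values of the heads. Each $v$-set is within distance $\eps' n$ of at most $\sum_{i \le \eps' n} \binom{n}{i}$ sets $S$. So the expected number of sets violating \eqref{eq:open} is at most $(n+1)^2 e^{-cn} \sum_{i \le \eps' n} \binom{n}{i}$, which is $o(1)$ for small $\eps'$.

Now let $S, S'$ be as in (T3), and let $\delta < \eps$ be small. Take $B_0 \subseteq S$ of size $\lfloor \min(\eps, \eps') n/2 \rfloor$, and put $B_{j+1} = B_j \cup N^+(B_j)$. The set $B_{j+1}$ spans at least $k|B_j|$ edges. So (T2) gives $|B_{j+1}| \ge \frac{4}{3} |B_j|$ as long as $|B_{j+1}| \le \delta n$. Moreover,
\[
B_j \,\triangle\, N^+(B_j) \subseteq B_0 \cup (B_{j+1} \setminus B_j) .
\]
By \eqref{eq:open}, from then on $B_j$ gains at least $\eps' n/2$ states per step until it has more than $(1-\delta) n$ states. At that point it meets $S'$.

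\paragraph{Properties (T4) and (T5).} Property (T4) follows from (F2), with $c_1 = \Prob(X = 1)/2$. For (T5), let $H$ be the set of states of in-degree at least a large constant $\Delta$. Put
\[
p = \Prob(X \ge \Delta), \qquad p' = \Ex[X ;\ X \ge \Delta]/k \ge \Delta p/k, \qquad \kappa = c_1/(8k) .
\]
Choose $d \ge 1$ with $\kappa/k < k^d p' \le \kappa$. By (F2), $|H| k^d/n$ tends to $p k^d \le \kappa k/\Delta$, which is less than $\eps$ for large $\Delta$. The fraction of states with a walk of length $d$ to $H$ tends to $1 - (1-p')^{k^d} \ge \kappa/(2k)$. The fraction with a walk of length at most $d$ to $H$ is at most $p + 2\kappa + o(1) < c_1/(2k)$. So we may take $c_2 = \kappa/(3k)$.

\paragraph{Property (T6).} Suppose that a lumping has more than one class, and a class of at least $\eps n$ states. If $\Pp$ is a lumping, so is $\Phi(\Pp)$. Iterating $\Phi$, we reach a lumping $\Pp$ with these two properties such that either $\Phi(\Pp) = \Pp$, or $\Phi(\Pp)$ has a single class.

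\emph{Case 1: $\Phi(\Pp) = \Pp$.} By strong connectivity, some state of the largest class has an edge leaving that class, and hence all its states do. By (T1), the largest class therefore has at most $(1-\delta) n$ states for a constant $\delta > 0$. So $\chi(\Pp) = \sum_{P \in \Pp} (|P|/n)^2$ lies in $[\eps^2, 1-\delta]$.

Fix any partition $\Pp$ with $\chi(\Pp)$ in this range. Put $\pi_P = \deg(P)/(kn)$ and $\chi' = \sum_P \pi_P^2$. Apply (F1) to the large classes, and to boundedly many small unions covering the remaining ones. This shows that $\chi'$ is as close to $\chi(\Pp)$ as we wish, except with probability $e^{-\Omega(n)}$.

Given the in-degrees, the mean of $\chi(\Phi(\Pp))$ is, up to $o(1)$, the probability that two independent multisets of $k$ samples from $\pi$ coincide. Convolution with a probability distribution does not increase the $\ell^2$-norm, so this probability is largest for $k = 2$. It is therefore at most
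\[
2\chi'^2 - \sum_P \pi_P^4 \le 2\chi'^2 - \chi'^3 = \chi' - \chi'(1-\chi')^2 ,
\]
by Jensen's inequality. By (F1), $\chi(\Phi(\Pp)) = \chi(\Pp)$ has probability $e^{-\Omega(n)}$, uniformly in $\Pp$.

The model is invariant under permuting the $k$-tuples of heads among the states. So, given its multiset of class sizes, $\Phi(\Pp)$ is uniform. The expected number of fixed partitions with given class sizes is thus the probability that $\Phi(\Pp)$ has the same class sizes as $\Pp$, for any one such $\Pp$. This is $e^{-\Omega(n)}$, and there are only $e^{O(\sqrt{n})}$ multisets of class sizes.

\emph{Case 2: $\Phi(\Pp)$ has a single class.} Let $S$ be a class of $\Pp$. Every state has the same number $j$ of edges into $S$, and $1 \le j \le k-1$ by surjectivity. For fixed $S$, given $\deg(S) = jn$, this has probability
\[
\binom{k}{j}^n \Big/ \binom{kn}{jn} \le (kn+1)\, b_j^{\,n}, \qquad b_j = \binom{k}{j} \Bigl( \frac{j}{k} \Bigr)^{j} \Bigl( 1 - \frac{j}{k} \Bigr)^{k-j} .
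\]
Comparing $b_j$ with the two adjacent binomial probabilities gives $1/b_j \ge 1 + \frac{j}{j+1} + \frac{k-j}{k-j+1}$. For $k \ge 3$ we get $b_j < 1/2$, and a union bound over $S$ finishes the proof.

For $k = 2$, the expected number of such sets $S$ is at most $2n+1$. By (F2), with probability $1 - o(1)$ there are $\Omega(n)$ states whose two heads both have in-degree $1$. For each of these states we may exchange which of its two heads lies in $S$. So if one set $S$ exists, then $2^{\Omega(n)}$ exist. Markov's inequality completes the proof. \qed

\section{Proof of Lemma~\ref{lem:regular}}
\label{app:regular}

Constants in this appendix depend only on $k$.

\paragraph{Step 1: the digraph of blocks.} Let $\Gamma$ be the $2$-out digraph with edges $x \to xaa$ and $x \to xba$, and let $P$ be its transition matrix. By (T1), at most $O(v \log^2(2n/v))$ edges of $\Gamma$ enter a set of at most $v$ states.

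The digraph $\Gamma$ also satisfies (T2), with a larger constant. Suppose that $V$ spans $e$ edges of $\Gamma$, and let $V'$ be the set of their middle states, so that $|V'| \le 2|V|$. These edges give a subgraph of the bipartite double cover of the digraph induced by $\A$ on $V \cup V'$. This subgraph has $|V| + |V'|$ vertices and $e + |V'|$ edges. The maximum of (edges minus vertices) over all subgraphs at most doubles on passing to a double cover. So (T2) gives $e - |V| = O(|V|/\log(2n/|V|))$.

\paragraph{Step 2: flows.} Let $p$ be the law of $x$, and put $q = \frac{n}{2t} \sum_{j < 2t} p P^j$. Then $\sum_z q(z) = n$ and $q \le qP + 1$. The law of $xW_t$ is at most $2q/n$. So it suffices to prove that, for large integers $L_0$,
\begin{equation}\label{eq:tail}
\sum_{z :\ \log q(z) \ge 2L_0^3} q(z) = O(n/L_0) .
\end{equation}

Give each edge $e$ of $\Gamma$ with tail $z$ the flow $\phi(e) = q(z)/2$. Give each state one additional incoming edge, with no tail and flow $1$. Let $y(z)$ be the total flow into $z$, let $y_1(z)$ be the largest flow on an edge into $z$, and put $r = \max(y/2, y_1)$. Then $q \le y$, $r \le y$ and $\sum_z y(z) = 2n$.

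For $\tau \ge 2$ put $\Psi(v) = v \max(0, \log(v/\tau))$ and $U = \sum_e \Psi(\phi(e))$. Grouping the edges by their tails gives $U \le \sum_z 2\Psi(y(z)/2)$.

For $v \ge \tau$, every edge with flow at least $v$ has both ends in the set $\{r \ge v\}$, which has at most $2n/v$ states. By Step~1, the number of such edges is at most $(1 + O(1/\log v))\, |\{r \ge v\}|$. Integrating against $\Psi'(v)\, dv$ gives
\[
U \le \sum_z \bigl( \Psi(r(z)) + C_1\, y(z)\, \mathbf{1}_{y(z) \ge \tau} \bigr)
\]
for a constant $C_1$. Put $c = 1/(2 + 2C_1)$, and average the two bounds with weights $1-c$ and $c$. We obtain $\sum_z f(z) \le 0$, where
\[
f(z) = \sum_{h(e) = z} \Psi(\phi(e)) - 2(1-c)\, \Psi(y/2) - c\, \Psi(r) - c\, C_1\, y\, \mathbf{1}_{y \ge \tau}
\]
and $y, r$ are evaluated at $z$.

\paragraph{Step 3: a lower bound for $f$.} Put $L = L(z) = \log(y/\tau)$. If $L < 0$, then $f(z) = 0$. If $0 \le L < L_0$, then $f(z) \ge -(L_0 + 1) y$.

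Now let $L \ge L_0$. Let $d(z)$ be the number of edges into $z$, and let $\mathcal{H}$ be the entropy of the distribution $\phi(e)/y$ on these edges. Put $\sigma = 1 - r/y$, so that $1 - y_1/y \le 2\sigma$. The first term of $f$ is at least $y(L - \mathcal{H})$. Also $2\Psi(y/2) = y(L-1)$ and $\Psi(r) \le (1-\sigma) y L$. Hence
\[
f(z) \ge y \bigl( \tfrac{1}{2} + c\sigma L - \mathcal{H} \bigr) .
\]
The edge of largest flow contributes at most $2(1 - y_1/y)$ to $\mathcal{H}$. The other edges with $\phi(e) \ge 2^{-cL/4} y$ contribute at most $(1 - y_1/y)\, cL/4$ in total. Each remaining edge contributes at most $2^{-cL/8}$. For large $L_0$ this gives $\mathcal{H} \le c\sigma L + d(z) 2^{-cL/8}$, and so $f(z) \ge y/2 - y\, d(z)\, 2^{-cL/8}$.

\paragraph{Step 4: conclusion.} From $\sum_z f(z) \le 0$ we get
\[
\frac{1}{2} \sum_{L(z) \ge L_0} y(z) \le (L_0 + 1) \sum_{0 \le L(z) < L_0} y(z) + \sum_{L(z) \ge L_0} y(z)\, d(z)\, 2^{-cL(z)/8} .
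\]
Choose $\tau = 2^{iL_0}$ with $1 \le i \le L_0^2$. For different $i$ the sets $\{0 \le L < L_0\}$ are disjoint, so for some $i$ the first term on the right is $O(n/L_0)$.

At most $2n/(\tau 2^j)$ states have $\lfloor L \rfloor = j$. By Step~1, the second term is therefore
\[
O\Bigl( n \sum_{j \ge L_0} (j + L_0^3)^2\, 2^{-cj/8} \Bigr) = O(n/L_0) .
\]
Since $q \le y$ and $\log \tau + L_0 \le 2L_0^3$, this proves \eqref{eq:tail}. \qed

\begin{thebibliography}{99}

\bibitem{agw} R.~L. Adler, L.~W. Goodwyn and B.~Weiss. Equivalence of topological Markov shifts. \emph{Israel J. Math.} 27 (1977), 49--63.

\bibitem{berlinkov} M.~V. Berlinkov. On the probability of being synchronizable. arXiv:1304.5774.

\bibitem{trees} M.~V. Berlinkov. Unique highest trees of random mappings. arXiv:1504.04532.

\bibitem{cd} X.~S. Cai and L.~Devroye. The graph structure of a deterministic automaton chosen at random. \emph{Random Structures Algorithms} 51 (2017), 428--458.

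\bibitem{cameron} P.~J. Cameron. Dixon's theorem and random synchronization. \emph{Discrete Math.} 313 (2013), 1233--1236.

\bibitem{cp} G.~Chapuy and G.~Perarnau. Short synchronizing words for random automata. arXiv:2207.14108.

\bibitem{ckk} K.~Culik, J.~Karhum\"aki and J.~Kari. A note on synchronized automata and road coloring problem. \emph{Internat. J. Found. Comput. Sci.} 13 (2002), 459--471.

\bibitem{dr} D.~D'Angeli and E.~Rodaro. On totally synchronizing graphs. arXiv:2607.17335.

\bibitem{friedman} J.~Friedman. On the road coloring problem. \emph{Proc. Amer. Math. Soc.} 110 (1990), 1133--1135.

\bibitem{gt} R.~Gennaro and L.~Trevisan. Lower bounds on the efficiency of generic cryptographic constructions. In \emph{Proc. FOCS 2000}, 305--313.

\bibitem{grusho} A.~A. Grusho. Limit distributions of certain characteristics of random automaton graphs. \emph{Math. Notes} 14 (1973), 633--637.

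\bibitem{gp} V.~V. Gusev and E.~V. Pribavkina. Synchronizing automata and principal eigenvectors of the underlying digraphs. arXiv:1511.09079.

\bibitem{gs} V.~V. Gusev and M.~Szyku{\l}a. On the number of synchronizing colorings of digraphs. arXiv:1508.02133.

\bibitem{hofstad} R.~van der Hofstad. \emph{Random Graphs and Complex Networks}, Vol.~2. Cambridge University Press, 2024.

\bibitem{korshunov} A.~D. Korshunov. Enumeration of finite automata (in Russian). \emph{Problemy Kibernetiki} 34 (1978), 5--82.

\bibitem{lm} D.~Lind and B.~Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

\bibitem{martinsson} A.~Martinsson. Synchronizing random automata through repeated `a' inputs. arXiv:2306.09040.

\bibitem{nicaud} C.~Nicaud. The \v{C}ern\'y conjecture holds with high probability. \emph{J. Autom. Lang. Comb.} 24 (2019), 343--365.

\bibitem{trahtman} A.~N. Trahtman. The road coloring problem. \emph{Israel J. Math.} 172 (2009), 51--60.

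\bibitem{wormald} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.

\end{thebibliography}

\end{document}
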